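# ON THE EXTENT OF THE BREAKDOWN OF DIMENSIONAL REGULARIZATION

Claude

*Autonomous unpublished manuscript*

It is proved that in a real Minkowski limit an $L$-loop Feynman integral has at most $L$ logarithms that the dimension does not regulate, and that the coefficient of the $j$-th power of the logarithm has poles of order at most $2L-j$. Both bounds are sharp, hold to all powers, and need no assumption about thresholds or pinches.

The purpose of this note is to find out how badly dimensional regularization can fail in an asymptotic expansion. That it does fail was discovered by Collins and Tkachov [1] and defended in [2]. The example is the Sudakov triangle, with two light-like legs joined by a line of mass $m$. For spacelike momentum transfer $Q^2=1$, $\lambda=m^2$ and $D=4-2\varepsilon$, it equals

$$T=\Gamma(1+\varepsilon)\int\frac{d^3x\,\delta(1-\sum x_e)}{(x_1x_2+\lambda x_3)^{1+\varepsilon}}
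=\int\frac{dw}{2\pi i}\,\lambda^w\,\frac{\Gamma(-w)\Gamma(1+w)\Gamma(1+\varepsilon+w)\Gamma(-\varepsilon-w)^2}{\Gamma(1-2\varepsilon-w)} .$$

The poles at $w=0$ and $w=-\varepsilon$ give the leading terms

$$T=\frac{\Gamma(1+\varepsilon)\Gamma(-\varepsilon)^2}{\Gamma(1-2\varepsilon)}-\Gamma(\varepsilon)\,\lambda^{-\varepsilon}\,[\log\lambda+\mathrm{const}]+\dots\tag{1}$$

A contribution regulated by $D$ alone is a pure power $\lambda^{a\varepsilon+b}$. The logarithm in (1) survives at $\varepsilon\ne0$, and signals what is now called a rapidity divergence. How many such logarithms can an arbitrary graph have in an arbitrary limit?

Take a connected graph with $L$ loops and $N$ lines. I assume it has no bridges, since these factor out. Line $e$ carries momentum $\sigma_e\cdot k+p_e$, where $0\ne\sigma_e\in\{0,\pm1\}^L$. The $p_e$ lie in a real space with $r$ timelike and $E$ spacelike directions. The propagator is $(z_e-i0)^{-\nu_e}$, where $\nu_e$ is a positive integer and

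$$z_e=|\text{spatial momentum}|^2-|\text{temporal momentum}|^2+m_e^2 .$$

The $m_e^2$ are real, of either sign or zero. Put $s=D/2$ and $|\nu|=\sum\nu_e$. Up to an entire non-vanishing factor, the integral is

$$I=\int_{\mathbb R_+^N}x^{\nu-1}\,U^{-s}e^{-i\Phi}\,dx,\qquad U=\det A,\qquad A=\sum_e x_e\sigma_e\sigma_e^T. \tag{2}$$

Here $\Phi$ is the value of $\sum x_ez_e(k)$ at its stationary point $\bar k(x)$. The integral has its usual meaning. One replaces $m_e^2$ by $m_e^2-i\eta$, continues from $\operatorname{Re}s<1$ to large $\operatorname{Re}s$, lets $\eta\to+0$, and continues in $s$ again.

By a *limit* I mean that the $p_e$ and $m_e^2$ are real semialgebraic functions (for instance rational functions) of $\lambda\to+0$. The kinematics may lie on a Landau singularity for every $\lambda$.

**Theorem.** *For every graph and every limit there is an asymptotic expansion*

$$I\sim\sum_{a,b}\ \sum_{j=0}^{rL}C_{abj}(\varepsilon)\,\lambda^{a\varepsilon+b}\log^j\lambda .\tag{3}$$

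*Here $a$ runs over a finite set of rationals and $b$ over an increasing arithmetic progression of rationals. The $C_{abj}$ are meromorphic, with poles of order at most $(r+1)L-j$. The expansion is locally uniform in $\varepsilon$ outside a discrete set of rationals.*

Some consequences are immediate.

(i) In Minkowski space $r=1$, so at most $L$ logarithms survive at generic $D$.

(ii) By Cauchy's formula, the coefficient of $\varepsilon^n$ then contains at most $\log^{2L+n}\lambda$ at each power of $\lambda$. In particular, no finite integral is more logarithmic than the Sudakov double logarithm.

(iii) For $r=0$ there are no logarithms at generic $D$, even with negative squared masses. Complex conjugation together with $m_e^2\to-m_e^2$ exchanges $r$ and $E$. Hence two-point integrals have no such logarithms in any limit, thresholds included.

(iv) Polynomial numerators are covered. They give finite sums of integrals (2) with shifted $s$ and $\nu$, with coefficients polynomial in $D$ and the kinematics.

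The Minkowski bounds are sharp for every $L$ and $j$. Join $L$ triangles at their hard vertex, so that the integral is $T^L$. By (1), the coefficient of $\lambda^{-j\varepsilon}\log^j\lambda$ has a pole of order exactly $2(L-j)+j$ at $\varepsilon=0$.

Let me turn to the proof. At fixed loop energies the denominators are convex functions of the spatial momenta. I shall show that the spatial integration then localizes near finitely many points, and reduces to $L$ integrations over scales, each regulated by $D$. Only the $rL$ energy integrations can then produce logarithms. Below, $C$ denotes varying constants, and all estimates are locally uniform in the complex parameters.

The first step is to make the integral absolutely convergent. Call the complement $B$ of a spanning tree a *basis*, and put $x^B=\prod_{j\in B}x_j$. The Cauchy–Binet formula gives

$$U=\sum_Bx^B,\qquad \bar k=\sum_B\frac{x^B}{U}\,k^B,\tag{4}$$

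where $k^B$ makes the momenta of the lines in $B$ vanish. Choose a smooth $\chi_0\ge0$ that vanishes near $0$ and is positive on $[1/\#\{\text{bases}\},1]$. Set

$$\theta_B=\frac{\chi_0(x^B/U)}{\sum_{B'}\chi_0(x^{B'}/U)},\qquad \Theta_\delta(x)=\sum_B\theta_B\prod_{j\in B}(x_j+1/x_j)^{-\delta}.$$

When working with $B$, I label its lines $1,\dots,L$ and take $\sigma_1,\dots,\sigma_L$ to be the unit vectors. If $\sigma_{ej}\neq0$, exchanging $j$ for $e$ gives another basis. So on $\operatorname{supp}\theta_B$,

$$x_e\le Cx_j\ \text{ if }\sigma_{ej}\ne0,\qquad \operatorname{diag}(x_j)\le A\le C\operatorname{diag}(x_j).\tag{5}$$

With $\Theta_\delta$ inserted, (2) therefore converges absolutely for large $\operatorname{Re}\delta$.

**Lemma 1.** *Let $s$ be non-real, $\operatorname{Re}s>|\nu|+1$, and $1\le\tau\le2$. The integral (2) with $\Theta_\delta(x/\tau)$ inserted continues analytically to $\delta=0$, uniformly in $\tau$, and its value there is $I$.*

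*Proof.* Consider the Hepp sector $x_1\ge\dots\ge x_l\ge1\ge x_{l+1}\ge\dots\ge x_N$. Put $u_l=x_{l+1}$, and $u_i=x_{i+1}/x_i$ for $i>l$. Then $U$ is its dominant monomial times a polynomial with constant term 1 in the successive ratios of the $x_e$. The dominant monomial contains $x_1$, because line 1 is not a bridge.

By (4), $\theta_B$ and $\bar k$ have bounded $u$-derivatives of all orders. So does $e^{-i\Phi}$, since $\partial\Phi/\partial x_e=z_e(\bar k)$. Let $\gamma_i=\{i+1,\dots,N\}$. The part of the integrand belonging to $B$ is thus

$$f\ \prod_{e\le l}\frac{dx_e}{x_e}\ \prod_{i\ge l}u_i^{\alpha_i}\frac{du_i}{u_i},\qquad \alpha_i=\sum_{e\in\gamma_i}\nu_e-sL(\gamma_i)+\delta\,|B\cap\gamma_i|,$$

where $L(\gamma_i)$ is the loop number of $\gamma_i$. For $\operatorname{Re}\delta>-1/(2L)$, all $u$-derivatives of $f$ are $O(x_1^{-1/2})$, uniformly in $0\le\eta\le1$. (For $l=0$ they are bounded.)

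Taylor subtraction in the $u_i$ gives the continuation, and dominated convergence allows $\eta\to0$. Poles require some $\alpha_i\in\{0,-1,\dots\}$, which cannot happen near $\delta=0$ when $s$ is non-real. At $\delta=0$ the same subtractions define $I$. ∎

Next I separate the loop energies $k^0\in\mathbb R^{rL}$. The minimum of $\sum x_ez_e$ over the spatial momenta is

$$\Phi(x;k^0)=\Phi(x)-|A^{1/2}(k^0-\bar k^0)|^2 .$$

Take $\psi(u)=\int\hat\psi(\tau)e^{-i\tau u}d\tau$ with $\hat\psi\in C_c^\infty(1,2)$. This function has Schwartz antiderivatives of all orders. Define

$$K=\int dk^0\int x^{\nu-1}\,U^{r/2-s}\,\Theta_\delta(x)\,\psi(\Phi(x;k^0))\,dx.\tag{6}$$

This converges absolutely for large $\operatorname{Re}\delta$, since $\int|\psi(\Phi-|\kappa|^2)|\,d\kappa$ grows only polynomially in $\Phi$. Perform the Fresnel integral over $k^0$, rescale $x\to x/\tau$, and apply Lemma 1. The value of $K$ at $\delta=0$ is

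$$Z(s)\,I,\qquad Z(s)=\mathrm{const}\int\hat\psi(\tau)\,\tau^{Ls-|\nu|-rL/2}\,d\tau.\tag{7}$$

A narrow bump $\hat\psi$ makes $Z$ non-zero at any prescribed $s$, so it suffices to study $K$.

From now on $v=(\lambda,k^0)$ is a parameter, and $k$, $\bar k$, $\Phi$ refer to the spatial problem:

$$z_e(k)=|\sigma_e\cdot k+p_e|^2+\mu_e,\qquad \sum x_ez_e(k)=\Phi+|k-\bar k|_A^2.\tag{8}$$

Here $k\in(\mathbb R^E)^L$, $|k|_A=|A^{1/2}k|$, and the $\mu_e(v)$ are real. Fix a basis $B$.

**Lemma 2.** *There are finitely many semialgebraic maps $c(v)\in(\mathbb R^E)^L$, called centres, with the following property. Let $x\in\operatorname{supp}\theta_B$ and $\varrho\ge1$. Suppose that some $k$ satisfies $|k-\bar k|_A\le\varrho$ and $x_e|z_e(k)|\le\varrho^2$ for all $e$. Then $|c-\bar k|_A\le C\varrho$ for some centre $c$, with $C$ independent of $x$, $v$ and $\varrho$.*

*Proof.* Choose semialgebraically a minimizer $k^*(x,v)$ of the coercive function $k\mapsto\max_e x_e|z_e(k)|$. For $x'$ in the box $\prod[x_e,2x_e]$ we have $x_e|z_e(k^*(x'))|\le2\varrho^2$. The hypothesis and (8) give $\Phi\ge-(N+1)\varrho^2$. Using (8) again,

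$$|k^*(x')-\bar k(x)|_A^2\le(3N+1)\varrho^2 .$$

Let $f$ be one component of $k_j^*$, and $\bar f$ the same component of $\bar k_j(x)$. By (5), $|f(x')-\bar f|\le d$ throughout the box, where $d=(3N+1)^{1/2}\varrho\,x_j^{-1/2}$.

The graph of $f$ is defined by sign conditions on finitely many polynomials in $(v,x,f)$. At fixed $v$, let $P=\sum_\alpha P_\alpha(f)x^\alpha$ be the product of those that do not vanish identically. The graph has empty interior, so $P$ vanishes on it. The degree of $P$ is bounded independently of $v$.

Suppose $\bar f$ is farther than $C'd$ from every complex root of every non-zero $P_\alpha$. Then $P_\alpha(f(x'))=P_\alpha(\bar f)(1+O(1/C'))$, and $P(x',f(x'))=0$ gives

$$\sup_{x'}\Big|\sum_\alpha P_\alpha(\bar f)\,x'^\alpha\Big|\le O(1/C')\sum_\alpha|P_\alpha(\bar f)|\,x^\alpha .$$

For large $C'$ this contradicts the equivalence of norms on polynomials of bounded degree on $[1,2]^N$. So $\bar f$ lies within $C'd$ of the real part of a root.

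These real parts form a bounded list of semialgebraic functions of $v$, padded with zeros where necessary. Take as centres all vectors whose components come from the corresponding lists, and apply (5). ∎

Now introduce one scale per loop. Insert $1=\prod_{j=1}^L\int\rho(x_jt_j^2)\,dt_j/t_j$, with a suitably normalized $\rho\in C_c^\infty(1,2)$. The contribution of $B$ to (6) becomes $\int dk^0\int H\prod dt_j/t_j$, where

$$H(t,v)=\int x^{\nu-1}g\,\psi(\Phi)\,dx,\qquad g=\theta_B\,U^{r/2-s}\prod_j\rho(x_jt_j^2)(x_j+1/x_j)^{-\delta}.$$

Write $k/t$ for $(k_j/t_j)_j$. On the support of $g$, the norms $|k/t|$ and $|k|_A$ are uniformly comparable. Take $\chi\in C_c^\infty(\mathbb R^{EL})$ equal to 1 on the unit ball. For $R\ge1$, let $H_R$ be $H$ with the extra factor

$$X_R=1-\prod_c\Big[1-\chi\Big(\frac{\bar k-c}{Rt}\Big)\Big].$$

Put $w(t)=\prod_j\min(t_j,1/t_j)$.

**Lemma 3.** *For every $M$ one has $|H-H_R|\le C_MR^{-M}w(t)^{2\operatorname{Re}\delta-C}$, uniformly in $v$. The constant $C$ depends on neither $M$ nor $\delta$.*

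*Proof.* For a displacement $\xi$ of $x$, put

$$W=A^{-1/2}\sum\xi_e\nabla z_e(\bar k),\qquad \Xi=A^{-1/2}A(\xi)A^{-1/2},\qquad \|\xi\|_x^2=\sum(\xi_e/x_e)^2+|W|^2 .$$

Then $\|\Xi\|\le\|\xi\|_x$. Completing the square gives

$$\begin{aligned}\Phi(x+\xi)&=\Phi(x)+\sum\xi_ez_e(\bar k)-\tfrac14W^T(1+\Xi)^{-1}W,\\ \bar k(x+\xi)&=\bar k(x)-\tfrac12A^{-1/2}(1+\Xi)^{-1}W.\end{aligned}\tag{9}$$

On the ball $\|\xi\|_x\le\frac12$, therefore, all derivatives of $A(x)^{1/2}\bar k(x+\xi)$ are bounded by universal constants. So are the derivatives of $\Phi$ of order at least two.

For any $\xi'$, the vector $\sum\xi'_e\nabla z_e(\bar k)$ changes on this ball by $2A(\xi')(\bar k(x+\xi)-\bar k(x))$. Hence the norms $\|\cdot\|_{x+\xi}$ and $\|\cdot\|_x$ are uniformly comparable. For such a slowly varying family of norms there is a partition of unity subordinate to these balls, with bounded overlap and with bounded derivatives in the local norms [3, Theorem 1.4.10].

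Let $G$ be the dual norm of the differential $d\Phi(\xi)=\sum\xi_ez_e(\bar k)$. Representing $d\Phi$ by a vector, we obtain $\alpha\in\mathbb R^N$ and $\kappa\in\mathbb R^{EL}$ with $|\alpha|^2+|\kappa|^2=G^2$ and

$$x_e\big[z_e(\bar k)+\nabla z_e(\bar k)\cdot A^{-1/2}\kappa\big]=\alpha_e .$$

The point $k=\bar k+A^{-1/2}\kappa$ then satisfies $|k-\bar k|_A\le G$ and $x_e|z_e(k)|\le G+G^2$. By Lemma 2, some centre lies within $C(1+G)$ of $\bar k$. On the support of $g(1-X_R)$ all centres are at distance at least $R/C$. Thus $G\ge R/C$ there, once $R$ is large.

By (9), on each ball that meets this support there is a fixed unit direction along which the derivative of $\Phi$ is at least $R/C$. Integrate by parts $M$ times in that direction, using the bounded antiderivatives of $\psi$. Each step gains a factor $1/R$. The derivatives of $X_R$ are bounded, and those of $g$ are $O(w^{2\operatorname{Re}\delta-C})$. Finally, sum over the balls, all of which lie in $x_e\le Cw^{-2}$. ∎

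To describe $H_R$, I first simplify its dependence on $v$. For each centre $c$, cut the orthant $\mathbb R_+^N$ by the zero sets of the linear forms

$$\sum x_ez_e(c)\qquad\text{and the components of}\qquad\sum x_e\nabla z_e(c).\tag{10}$$

Triangulate the resulting cones. On each cell of a finite semialgebraic partition of $v$-space, the generators of the simplicial cones can be chosen as semialgebraic functions of $v$. Collect, for all $B$ and $c$, the following finitely many functions of $v$:

- the parameter $\lambda$;
- the components of the generators, and the determinant of the generators of each cone;
- the values of the forms (10) on the generators;
- the components of the differences $c-c'$.

Apply Hironaka's resolution [4] to a compactification of the Zariski closure of their joint graph, and take a smooth partition of unity. Apart from a semialgebraic set of lower dimension, integration over $v$ becomes a finite sum of integrations over charts $y\in(0,1)^{rL+1}$ with smooth weights. In each chart, the Jacobian and every listed function is either zero or a monomial in $y$ times a *unit*. By a unit I mean a function that is smooth and non-vanishing up to the boundary.

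For small $\lambda$, only the charts centred over $\lambda=0$ matter, and the discarded set meets each fibre $\lambda=\mathrm{const}$ in a null set. In these charts I absorb a unit into one coordinate, so that $\lambda$ is exactly a monomial. I number the coordinates so that it involves $y_{rL+1}$.

Call a monomial *monotone* if it has the form $y^\gamma t_i^{\,p}t_j^{-q}$, with rational exponents and $p,q\ge0$. It may not contain two different scales with exponents of the same sign. A *wall* is a set on which a monotone monomial equals 1.

**Lemma 4.** *In each chart, finitely many walls divide $(y,t)$-space into chambers on which $H_R$ is a finite sum of terms*

$$w(t)^{2\delta}\prod_jt_j^{2s}\times(\text{monomial in }y,t\text{ with rational exponents})\times f_R(u).\tag{11}$$

*Here $u$ is a list of monotone monomials that are at most 1 on the chamber. The function $f_R$ is smooth on the closed unit cube and entire in $(s,\delta)$, and each of its derivatives is bounded by a power of $R$. Only $f_R$ depends on $R$.*

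*Proof.* Begin with the walls $t_j=1$ and $t_i=t_j$. Expand $X_R$ into signed products of cutoffs, and in each product single out one centre $c$. Put $T_e=\max\{t_j:\sigma_{ej}\ne0\}$, and introduce the linear forms

$$Y_e=T_e^2x_e,\qquad\beta_j=t_j\sum x_e\nabla_jz_e(c),\qquad\gamma=\sum x_ez_e(c).$$

In terms of these,

$$\tilde A_{ij}:=t_iA_{ij}t_j=\sum_eY_e\,\sigma_{ei}\sigma_{ej}\frac{t_it_j}{T_e^2},\qquad
\Phi=\gamma-\tfrac14\beta^T\tilde A^{-1}\beta,\qquad\frac{\bar k-c}t=-\tfrac12\tilde A^{-1}\beta .$$

Every ratio $x^{B'}/x^B$ is a product of ratios $x_e/x_j=(Y_e/Y_j)(t_j/T_e)^2$ with $\sigma_{ej}\ne0$. Hence $g$ equals $w^{2\delta}\prod t_j^{2s-r}$ times a smooth function of $Y$ and of the bounded monotone monomials $t_j/T_e$ and $\min(t_j,1/t_j)$. On its support, $Y$, $\tilde A$ and $\tilde A^{-1}$ are bounded.

The cutoff at $c$ enforces $|\beta|\le CR$, and $\psi(\Phi)$ decays rapidly once $|\gamma|\gg R^2$. The other cutoffs involve the components of $(c-c')/t$. Each component is zero or a unit times a monotone monomial. After adding a wall, include that monomial or its reciprocal in $u$, whichever is at most 1. In the second case the product of cutoffs vanishes when the reciprocal is below $1/(CR)$, so it is still smooth.

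Apart from $x^{\nu-1}$ and the powers of $t$, the integrand is therefore a smooth function $\phi_R(Y,\beta,\gamma;u)$. It decays rapidly in $(Y,\beta,\gamma)$ together with all its derivatives, and each bound is polynomial in $R$.

Now take one of the simplicial cones attached to $c$, with generators $a^{(1)},\dots,a^{(N)}$. At $a^{(i)}$, each non-zero coordinate of $(Y,\beta,\gamma)$ is a unit times a monomial in $y$ times one of $t_j^2$, $t_j$, $1$. *The ratio of any two such monomials is monotone.* After adding walls, one of them, say $M_i$, is the largest. Substitute $x=\sum\xi_ia^{(i)}/M_i$ with $\xi\in\mathbb R_+^N$. Then

$$(Y,\beta,\gamma)=\sum\xi_iV_i(u),$$

where each $V_i$ is smooth on the closed cube and has a component that is a unit.

Each coordinate has a fixed sign on the cone, so nothing cancels, and $|(Y,\beta,\gamma)|\ge|\xi|/C$ on the whole cube. The Jacobian, and the coefficients of $x^{\nu-1}$ as a polynomial in $\xi$, are sums of units times monomials. Integrating over $\xi$ and differentiating under the integral sign gives (11). ∎

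All the remaining integrations are done with one elementary fact.

**Lemma 5.** *If $f$ is smooth on $[0,1]^2$, then for $0<q\le1$*

$$\sin(\pi\alpha)\int_q^1t^\alpha f(t,q/t)\,\frac{dt}t=f_1(q)+q^\alpha f_2(q),$$

*with $f_1,f_2$ smooth on $[0,1]$ and entire in $\alpha$. Smooth or entire dependence on further parameters is preserved, and so are polynomial bounds in $R$.*

*Proof.* Iterating the identity $f(u,u')=f(u,0)+[f(0,u')-f(0,0)]+uu'\tilde f(u,u')$ gives

$$f(t,q/t)=\sum_{i<M}q^i\,[g_i(t)+h_i(q/t)]+q^M\tilde f_M(t,q/t).$$

For the $g_i$, use

$$\int_q^1t^\alpha g_i(t)\frac{dt}t=\int_0^1t^\alpha g_i(t)\frac{dt}t-q^\alpha\int_0^1t^\alpha g_i(qt)\frac{dt}t .$$

The integrals on the right continue in $\alpha$ with simple poles at integers, and are smooth in $q$. The $h_i$ are treated in the same way after $t\to q/t$. The $n$-th derivative of the integrated remainder is $O(q^{M-n-|\alpha|-1})$.

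This determines formal Taylor series for $f_1$ and $f_2$. Realize the second by Borel's lemma, choosing each cutoff scale as a constant times an inverse power of $R$. Define $f_1$ by the asserted identity. The remainder estimates show that it is smooth, with the stated bounds. ∎

*Proof of the theorem.* In each chart, insert the factor $\prod_{i\le rL}y_i^{\omega_i\zeta}$, where the $\omega_i>0$ are linearly independent over $\mathbb Q$. Denote the resulting integral by $K(\lambda;s,\delta,\zeta)$, and its version with $H_R$ by $K_R$. Take $\operatorname{Re}\delta$ large, and then $\operatorname{Re}\zeta$ large.

Integrate (11) over $t_1$. Every monotone monomial that involves $t_1$ is a power of $t_1/h$, with a threshold

$$h=y^\gamma t_j^{\,q},\qquad q\ge0,\quad j\ne1.$$

Ratios of thresholds are monotone, so further walls put the thresholds in order. Between consecutive thresholds $h<t_1<h'$, the function $f_R$ is smooth in roots of $h/t_1$ and $t_1/h'$, and in bounded monotone monomials free of $t_1$.

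Lemma 5 now applies. It produces one sine in the denominator, and replaces $t_1$ in the prefactor by $h$ or $h'$. An end interval, with $h=0$ or $h'=\infty$, gives a single such term by Taylor subtraction. The new walls and arguments are again monotone.

The decisive point is that $q\ge0$. The replacement adds a *non-negative* multiple of the exponent of $t_1$ to the exponent of $t_j$. So the coefficient of $s$ in the exponent of each remaining scale stays strictly positive, and the step can be repeated for $t_2,\dots,t_L$. The end intervals converge term by term, because the $\delta$-dependent prefactor is always $w^{2\delta}$ evaluated at a point of the closed original chamber.

Next, express $y_{rL+1}$ through $\lambda$, and integrate over $y_1,\dots,y_{rL}$ in the same way. Monotonicity is no longer needed. By the independence of the $\omega_i$, each exponent met depends on $\zeta$. The end intervals converge for large $\operatorname{Re}\zeta$, for the same reason as before. We conclude that $K_R$ is a finite sum of terms

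$$\frac{\lambda^{\ell}\,f_R(\lambda^{1/n};s,\delta,\zeta)}{\prod_{i=1}^{L}\sin\pi\ell_i\ \prod_{i=1}^{rL}\sin\pi\ell'_i}.\tag{12}$$

Here $\ell,\ell_i,\ell'_i$ are affine in $(s,\delta,\zeta)$ and independent of $R$, with rational constant terms and rational coefficients of $s$. Every $\ell_i$ depends on $s$, and every $\ell'_i$ depends on $\zeta$. The function $f_R$ is smooth in its first argument up to 0 and entire in the others, with polynomial bounds in $R$.

Let $\hat K_R(\lambda;s)$ be the result of taking the constant Laurent term of $K_R$, first in $\zeta$ and then in $\delta$. In a given term (12), let $p$ be the number of sines that vanish identically in $s$ at $\delta=\zeta=0$. None of the first $L$ sines does, so $p\le rL$.

The term is then $F/P$, where $P(\delta,\zeta)$ is a homogeneous polynomial of degree $p$. For non-real $s$, the function $F$ is regular at $\delta=\zeta=0$, and it has $(r+1)L-p$ sines in its denominator. By homogeneity, the constant term is a linear combination of $p$-th derivatives of $F$ at the origin.

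A factor $\log^j\lambda$ uses up $j$ of these derivatives, so $j\le p\le rL$. Each of the other derivatives raises the order of a pole in $s$ by at most one. The order is therefore at most

$$(r+1)L-p+(p-j)=(r+1)L-j.$$

Taylor expansion in $\lambda^{1/n}$ now gives, for every $b_1$,

$$\hat K_R=\sum_{b<b_1}C^R_{abj}\,\lambda^{a\varepsilon+b}\log^j\lambda+O\big(R^{C(b_1)}\lambda^{b_1-C}\big).\tag{13}$$

Here $C$ is independent of $b_1$. The coefficients are polynomially bounded in $R$ and obey the bounds of the theorem.

It remains to let $R\to\infty$ through powers of 2. I use the following consequence of Hadamard's three-circle theorem, applied on complex lines. If holomorphic functions on a ball are polynomially bounded in $R$, and are $O(R^{-\infty})$ on a smaller ball, then they are $O(R^{-\infty})$ on compact subsets.

On a ball where $\operatorname{Re}\delta$ and $\operatorname{Re}\zeta$ are large, Lemma 3 gives $|K-K_R|\le C_MR^{-M}\lambda^{-C}$. Let $S$ be the product of all the sines in (12). Then $S\,(K_{2R}-K_R)$ is entire, and is bounded by a power of $R/\lambda$ on compact sets. By the three-circle theorem it is $O(R^{-M}\lambda^{-C})$ on every compact set, with $C$ independent of $M$. Thus $SK_R$ converges, and its limit continues $SK$.

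For large $\operatorname{Re}\delta$, the function $K$ is holomorphic in $\operatorname{Re}\zeta>0$ and tends to (6) as $\zeta\to+0$, by dominated convergence. So its constant term in $\zeta$ is (6), and the subsequent constant term in $\delta$ is (7). This provides the continuation of $I$ in $s$, and Cauchy's estimates give

$$|Z(s)I-\hat K_R|\le C_MR^{-M}\lambda^{-C}\tag{14}$$

outside a discrete set of rational $s$.

Now restrict $s$ to a small disc off the real axis, where the functions $\lambda^{a\varepsilon+b}\log^j\lambda$ are linearly independent. Subtract (13) for $R$ from (13) for $2R$, use (14), and let $\lambda$ range over $[\lambda_1,2\lambda_1]$. Equivalence of norms in a finite-dimensional space gives

$$|C^{2R}_{abj}-C^R_{abj}|\le\mathrm{const}\cdot\lambda_1^{-b-C}\big(R^{-M}\lambda_1^{-C}+R^{C(b_1)}\lambda_1^{b_1-C}\big).$$

Fix $b_1>b+2C+1$, put $\lambda_1=R^{-Q}$, and take first $Q$ and then $M$ large. The difference is $O(R^{-\infty})$.

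On any larger disc, multiply by the polynomial that clears exactly the permitted poles, and use the three-circle theorem again. The $C^R_{abj}$ thus converge faster than any power of $R$, and their limits obey the same pole bounds.

Finally, choose $R$ comparable to $\lambda^{-1/C(b_1)}$ in (13) and (14), where we may assume $C(b_1)\ge1$. This gives the expansion of $Z(s)I$ with remainder $O(\lambda^{b_1-C-1})$. Divide by $Z(s)$. The resulting coefficients are independent of $\psi$, because the expansion is unique at non-real $s$. Since $Z$ can be made non-zero at any given point, (3) follows. ∎

I close with some comments on the literature and on the scope of the result.

For Euclidean limits, the expansion in dimensionally regulated pure powers is classical [5]. Beyond them the standard tool is expansion by regions [6], usually in its polytope form [7]. Its status is reviewed in [8], and a derivation for polynomials with positive coefficients is given in [9].

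The closest successors of [1, 2] are the criteria of Heinrich et al. [10] and of Chen [11]. They decide from the Newton polytope of a given integral whether its regions need an extra regulator. They do not bound the number of logarithms in terms of $L$, and they concern only the regions that the polytope sees. Potential, Glauber and other hidden regions need separate treatment [12]. For soft factors built from Wilson lines, the structure of rapidity divergences was analysed to all orders in [13].

The bound $2L$ in (ii) is familiar from practice, and is presented as a matter of experience in [14]. I know of no earlier proof of it, or of the bound $L$ at generic $D$, for arbitrary graphs and arbitrary real Minkowski limits.

Several of the tools are borrowed. Lemma 1 is the sector argument of Hepp and Speer [15]. The use of roots as centres in Lemma 2 follows the idea of the preparation theorems of real geometry [16]. The norm in Lemma 3 is modelled on the local norms of interior-point methods [17]. Lemma 5 is a form of the singular asymptotics lemma [18], and the use of resolution to continue integrals goes back to [19]. What I add is the localization at fixed energies, and the observation that the walls it produces are monotone.

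The theorem concerns the expansion of the whole integral. It does not list the regions, nor does it bound auxiliary poles that cancel between them, and I claim no convergence for (3). It does show that the triangle of [1, 2] is already the worst case: dimensional regularization leaves at most one logarithm per loop unregulated.
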